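# A direct construction of the amalgamation dividing lines in Keisler's order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ulrich proved that a countable low theory with $\mathcal P^-(k)$-amalgamation of models is not above the hypergraph theory $T_{k,k-1}$ in Keisler's order. We give a short ZFC proof of the strong form of this theorem, in which one ultrafilter makes all the separations. We realize types one at a time, and verify non-saturation by a single induction on generic filters over countable elementary submodels. The proof needs no countably closed forcing, no iteration theorem and no separation of variables theorem.

## 1. Introduction

Theories are complete and countable, with infinite models. An ultrafilter $D$ on $\lambda$ is *regular* if it contains a point-finite family of $\lambda$ sets. Such a $D$ *saturates* $T$ if $M^\lambda/D$ is $\lambda^+$-saturated for some, equivalently every, $M\models T$ [Ke]. We write $T\trianglelefteq T'$ if every regular ultrafilter that saturates $T'$ also saturates $T$.

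Let $T_{n+1,n}$ be the theory of the generic $n$-uniform hypergraph with no clique on $n+1$ vertices, and let $\mathfrak c=2^{\aleph_0}$. The other terms are defined in §2.

**Theorem 1** (Ulrich [U2, Theorems 3.11 and 12.8])**.** *Let $3\le k\le\aleph_0$, and let $\lambda\ge\mathfrak c^{+n}$ for all $n<k$. There is a regular ultrafilter $D$ on $\lambda$ with the following properties.*

*(a) $D$ saturates every low theory with $<k$-type amalgamation. For finite $k$, this includes every low theory with $\mathcal P^-(k)$-amalgamation of models.*

*(b) For $2\le n<k$, $D$ saturates neither $T_{n+1,n}$ nor any theory admitting the pattern $\Delta_{n+1,n}$.*

*(c) $D$ saturates only low theories.*

**Corollary 2.** *If $3\le k<\aleph_0$ and $T$ is low with $\mathcal P^-(k)$-amalgamation of models, then $T_{k,k-1}\not\trianglelefteq T$. In particular, $T_{n+1,n}\not\trianglelefteq T_{m+1,m}$ whenever $2\le n<m$.*

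### Previous work

Malliaris and Shelah [MS3] separated these hypergraph theories for $n+1<m$. Ulrich showed that lowness is a dividing line [U1], and then proved Theorem 1. Malliaris and Shelah later built Boolean algebras and ultrafilters together to treat particular families of rank one theories [MS4, MS5].

The only proof of Theorem 1 that I know of is the one in [U2], which builds on [SU]. It decomposes a model into an independent system indexed by $\mathcal P(\lambda)$, and uses this system to colour a countably closed poset of partial types. It then proves that a strengthened colourability is preserved by countable support iteration, and runs an iteration that anticipates all intermediate ultrafilters. Finally it transfers the result to $\mathcal P(\lambda)$ by versions of the existence and separation of variables theorems of [MS1].

### What is new

The contribution is the proof, which simplifies that route in three ways.

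1. The Boolean algebra is built with finite supports: at limits we complete the union. The ultrafilter is the union of a chain. No colouring or chain condition has to be maintained during the construction.
2. One induction (Proposition 7) replaces the decomposition, colouring and preservation theorems. It asserts only that certain countable sets have nonzero finite meets, so compactness does the work of countable closure.
3. The homomorphism from $\mathcal P(\lambda)$ is built along with the algebra, using Sikorski's theorem, and each type is realized by an explicit function. No transfer theorem is needed.

I do not treat the companion results of [U2], such as the version for simple theories that assumes a supercompact cardinal.

### Borrowed ideas and quoted results

Lemma 5 uses the independent function technique of Kunen and Shelah [Ku; S, Ch. VI]. Pulling back an ultrafilter from a Boolean algebra comes from [MS1], and building the two together comes from [MS4]. Adding a generic non-forking type comes from [SU, U2]. Lemmas 3, 4 and 8 follow arguments in [U1, U2] and are proved here in full. Our use of least witnesses is a simple form of the "collision detection" of Malliaris and Shelah. Lemma 6 is a small higher-dimensional $\Delta$-system lemma; see [L] for that subject.

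We use the basic forking calculus of simple theories [Ki], the Rasiowa–Sikorski lemma, and two classical theorems.

* **Sikorski** (see [Ko]). A homomorphism from a subalgebra of a Boolean algebra into a complete Boolean algebra extends to the whole algebra.
* **Engelking–Karłowicz** [EK]. For infinite $\lambda$ there are functions $h_\alpha:\lambda\to\lambda$, for $\alpha<2^\lambda$, such that any finitely many of them take any prescribed values at some common point.

Two further facts are stated where they are used. One is needed only for part (c). The other is Hrushovski's description of forking in $T_{m+1,m}$.

## 2. Definitions and two lemmas on forking

Write $X\downarrow_C Y$ for non-forking independence. A theory is *low* if it is simple and every $\varphi(\bar x,\bar y)$ has a bound $m$ with this property: for every indiscernible sequence $(\bar b_i)_{i<\omega}$, if $\{\varphi(\bar x,\bar b_i):i<m\}$ is consistent, then so is $\{\varphi(\bar x,\bar b_i):i<\omega\}$.

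**Lemma 3.** *Let $T$ be low, and suppose $\varphi(x,\bar b)$ does not fork over a possibly infinite tuple $\bar c$. There is $\psi\in\operatorname{tp}(\bar b\bar c)$ such that $\varphi(x,\bar b')$ does not fork over $\bar c'$ whenever $\psi(\bar b',\bar c')$ holds.*

*Proof.* Forking equals dividing. So $\varphi(x,\bar b')$ forks over $\bar c'$ exactly when some $\bar c'$-indiscernible sequence $(\bar b_i)$ with $\bar b_0=\bar b'$ satisfies $\neg\exists x\bigwedge_{i<m}\varphi(x,\bar b_i)$. By compactness, this condition on $\bar b'\bar c'$ is expressed by a partial type. Let $\psi$ be the negation of a member of that type which fails at $\bar b\bar c$. ∎

**Amalgamation of models.** Let $T$ be simple, and let $\Delta$ be a finite family of sets closed under intersection. Elementary submodels $(M_\sigma)_{\sigma\in\Delta}$ of a model form an *independent system* if $M_\sigma\cap M_\tau=M_{\sigma\cap\tau}$, and $X\downarrow_{X\cap M_\tau}M_\tau$ whenever $X$ is a union of members of the system.

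For finite $k$, consider countable models $(M_s)_{s\subsetneq k}$ with $M_s\cap M_t=M_{s\cap t}$, such that $(M_t)_{t\subseteq s}$ is an independent system in $M_s$ for each $s$. The theory has *$\mathcal P^-(k)$-amalgamation of models* if every such family is an independent system in some model.

**Amalgamation of types.** We identify functions with their graphs. Let $r<\omega$, let $\Lambda\subseteq 2^r$ be nonempty, and let $\Delta$ consist of all restrictions of members of $\Lambda$. A *$\Lambda$-array* is an independent system $(M_\sigma)_{\sigma\in\Delta}$ of countable models, with commuting isomorphisms $\pi_{\eta\nu}:M_\eta\to M_\nu$ for $\eta,\nu\in\Lambda$. We require that $\pi_{\eta\nu}$ fixes $M_{\eta\cap\nu}$ pointwise and maps each $M_{\eta\restriction u}$ onto $M_{\nu\restriction u}$.

The theory has *$<k$-type amalgamation* if the following holds for every $\Lambda$-array with $|\Lambda|<k$. Whenever types $p_\eta\in S_1(M_\eta)$ do not fork over $M_\emptyset$ and satisfy $\pi_{\eta\nu}p_\eta=p_\nu$, their union is consistent and does not fork over $M_\emptyset$.

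The definition in [U2] asks this of more arrays, and of types in several variables. It therefore implies ours, and Theorem 1(a) covers it.

**The pattern.** A theory *admits $\Delta_{n+1,n}$* if some $\varphi(\bar x,\bar y)$ has the following property. For every $n$-uniform hypergraph $(V,S)$ there are parameters $\bar d_u$, for $u\in[V]^{n-1}$, such that for all finite $s\subseteq[V]^{n-1}$,

$$\{\varphi(\bar x,\bar d_u):u\in s\}\text{ is inconsistent}\iff [v]^{n-1}\subseteq s\text{ for some }v\in S.\tag{P}$$

In [U2] this is required only for the countable random hypergraph, which is equivalent by compactness.

The next lemma is our source of independent systems. Let $(a_\xi)_{\xi<\gamma}$ be a sequence of elements or subsets of a model of a simple theory. Write $a_S$ for the set made up of the terms with index in $S$. Call $S\subseteq\gamma$ *free* if
$$a_\xi\downarrow_{a_{S\cap\xi}}a_{<\xi}\qquad\text{for all }\xi\in S.$$

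**Lemma 4.** *Suppose the sets $S_\sigma$ $(\sigma\in\Delta)$ are free, $S_\sigma\cap S_\tau=S_{\sigma\cap\tau}$, and each $a_{S_\sigma}$ is an elementary submodel. Then these submodels form an independent system.*

*Proof.* Let $X$ and $Y$ be free. We show by induction on $\xi\le\gamma$ that
$$a_{X\cap\xi}\downarrow_{a_{X\cap Y\cap\xi}}a_{Y\cap\xi}.$$
Limits follow from finite character. If $\xi\in X$, then $a_\xi\downarrow_{a_{X\cap\xi}}a_{Y\cap\xi}$, so by transitivity we may add $a_\xi$ on the left. If also $\xi\in Y$, base monotonicity lets us add it to the base, and hence on the right. The case $\xi\in Y\setminus X$ is symmetric.

Thus $a_X\downarrow_{a_{X\cap Y}}a_Y$. Unions of free sets are free, so this gives the required independence. It also gives $a_{S_\sigma}\cap a_{S_\tau}\subseteq\operatorname{acl}(a_{S_{\sigma\cap\tau}})=a_{S_{\sigma\cap\tau}}$. ∎

## 3. The ultrafilter

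Fix $k$ and $\lambda$ as in Theorem 1. Put $\kappa=2^\lambda$, so that $\operatorname{cf}\kappa>\lambda$.

**Lemma 5.** *There are a proper ideal $\mathcal I$ on $\lambda$, functions $h_\alpha:\lambda\to\lambda$, and an increasing chain of subalgebras $\mathcal F_\alpha\supseteq\mathcal I$ $(\alpha<\kappa)$ with union $\mathcal P(\lambda)$, such that:*

*(i) if $Y\in\mathcal F_\alpha\setminus\mathcal I$, then $Y\cap h_\alpha^{-1}(\xi)\notin\mathcal I$ for every $\xi<\lambda$;*

*(ii) if $Y_\xi\in\mathcal F_\alpha$ for all $\xi<\lambda$, then $\{t:t\in Y_{h_\alpha(t)}\}\in\mathcal F_{\alpha+1}$.*

*Proof.* Take the Engelking–Karłowicz functions. A finite partial function $p$ from $\kappa$ to $\lambda$ defines a nonempty *box*
$$O_p=\{t:h_\alpha(t)=p(\alpha)\text{ for all }\alpha\in\operatorname{dom}p\}.$$
Let $\mathcal I$ be maximal among the ideals that have no box as a member. By maximality, every $Y\notin\mathcal I$ includes a box modulo $\mathcal I$.

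Say that $p$ *decides* $Y$ if $O_p\cap Y$ or $O_p\setminus Y$ is in $\mathcal I$. Every $p$ has an extension deciding $Y$. Indeed, if $O_p\cap Y\notin\mathcal I$, this set includes some $O_{p'}$ modulo $\mathcal I$, and $p\cup p'$ works.

Put $Y\in\mathcal F_\alpha$ if every $p$ with domain contained in $\alpha$ has an extension, with domain contained in $\alpha$, that decides $Y$. These are increasing subalgebras containing $\mathcal I$.

Given $Y$, take a maximal family of pairwise incompatible functions deciding $Y$. Their boxes are disjoint, so there are at most $\lambda$ of them, and their domains lie in some $\alpha<\kappa$. Every $p$ is compatible with one of them. Hence $Y\in\mathcal F_\alpha$.

For (i), take $p$ with $O_p\setminus Y\in\mathcal I$. Extend $p\restriction\alpha$ to some $p'$ deciding $Y$, with domain contained in $\alpha$. As $p'$ is compatible with $p$, we have $O_{p'}\setminus Y\in\mathcal I$. Since $O_{p'}\cap h_\alpha^{-1}(\xi)$ is a box, (i) follows.

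For (ii), let $\operatorname{dom}p\subseteq\alpha+1$. Extend $p$ so that $p(\alpha)$ is defined, and then extend it below $\alpha$ to decide $Y_{p(\alpha)}$. ∎

### Bookkeeping

Up to renaming symbols there are at most $\mathfrak c$ theories. Fix a countable model $M_T$ of each low $T$ with $<k$-type amalgamation. For a sentence $\psi$ with parameters in $M_T^\lambda$, let $\|\psi\|\subseteq\lambda$ be the set of coordinates where it holds.

A *problem* consists of such a $T$, an enumerated set $A=\{a_\xi:\xi<\lambda\}\subseteq M_T^\lambda$, and a set $\Gamma$ of formulas $\varphi(x)$ over $A$. We require that $A$ *has witnesses*: for every $\varphi(x)$ over $A$, some $\xi$ satisfies
$$\|\varphi(a_\xi)\|=\|\exists x\,\varphi\|.$$
Any $\lambda$ functions lie in such an $A$, by closing under coordinatewise Skolem functions.

There are $\kappa$ problems. Assign one to each stage $1\le\alpha<\kappa$, so that each occurs cofinally often. Stage $\alpha$ is *active* if $\|\psi\|\in\mathcal F_\alpha$ for all sentences $\psi$ over its set $A$. Since $\operatorname{cf}\kappa>\lambda$, every problem occurs at an active stage.

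### The recursion

For $1\le\alpha<\kappa$ we construct increasing chains of complete Boolean algebras $B_\alpha$, ultrafilters $U_\alpha$ on $B_\alpha$, and homomorphisms $j_\alpha:\mathcal F_\alpha\to B_\alpha$ vanishing on $\mathcal I$.

**Start.** List the finite subsets of $\lambda^{<\omega}$ as $(s_\xi)_{\xi<\lambda}$. For $v\in\lambda^{<\omega}$ put
$$C_v=\{t:v\in s_{h_0(t)}\}.$$
This is a point-finite family in $\mathcal F_1$. Any finite intersection of sets $C_v$ and complements of other sets $C_w$ includes a fibre of $h_0$. So the $C_v$ freely generate a subalgebra of $\mathcal F_1/\mathcal I$.

Let $B_1$ be the completion of the free Boolean algebra on generators $c_v$. Sikorski's theorem gives $j_1$ with $j_1(C_v)=c_v$. Let $U_1$ contain every $c_v$.

**Limits and inactive stages.** At a limit, take the completion of the union of the earlier algebras. At an inactive stage, put $B_{\alpha+1}=B_\alpha$. In both cases extend the ultrafilter arbitrarily, and extend the homomorphism by Sikorski's theorem.

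**Active stages.** Let $(T,A,\Gamma)$ be the problem at stage $\alpha$. Each ultrafilter $G$ on $B_\alpha$ determines a model $A/G$ of $T$, whose elements are named by $A$, with
$$A/G\models\psi\iff j_\alpha\|\psi\|\in G.$$
To see this, extend $j_\alpha^{-1}(G)$ to an ultrafilter on $\lambda$. As $A$ has witnesses, its image in the resulting ultrapower is an elementary submodel.

Choose $q_*\in S_1(A/U_\alpha)$, containing $\Gamma$ if possible. Choose a countable $A_*\subseteq A$ over which $q_*$ does not fork. Let
$$Z=\{(G,q):G\text{ is an ultrafilter on }B_\alpha,\ \ q\in S_1(A/G)\text{ does not fork over }A_*\}.$$
Every $G$ occurs in $Z$, so we may identify $b\in B_\alpha$ with $\{(G,q)\in Z:b\in G\}$. For $\varphi(x)$ over $A$, put
$$[\varphi]=\{(G,q)\in Z:\varphi\in q\}.$$
Let $B_{\alpha+1}$ be the completion of the field of sets generated by $B_\alpha$ and the sets $[\varphi]$. Let $U_{\alpha+1}$ contain all members of this field that contain the point $(U_\alpha,q_*)$.

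Now define
$$f(t)=a_{h_\alpha(t)}(t).$$
By Lemma 5(ii), each $\|\varphi(f)\|$ is in $\mathcal F_{\alpha+1}$. We claim that $j_\alpha$ extends to $j_{\alpha+1}$ with
$$j_{\alpha+1}\|\varphi(f)\|=[\varphi]\qquad\text{for all }\varphi(x)\text{ over }A.\tag{1}$$

Both $\varphi\mapsto\|\varphi(f)\|$ and $\varphi\mapsto[\varphi]$ respect the Boolean operations. So (1) defines a homomorphism on the algebra generated by $\mathcal F_\alpha$ and the sets $\|\varphi(f)\|$, provided that for $Y\in\mathcal F_\alpha$,
$$Y\cap\|\varphi(f)\|=\emptyset\ \Longrightarrow\ j_\alpha(Y)\wedge[\varphi]=0.$$
Assume the left side, and let $a_\xi$ be a witness for $\varphi$. On $h_\alpha^{-1}(\xi)$ we have $f=a_\xi$, so $Y\cap\|\exists x\,\varphi\|$ misses this fibre. By Lemma 5(i) it belongs to $\mathcal I$. The right side follows, because $[\varphi]\le j_\alpha\|\exists x\,\varphi\|$. Sikorski's theorem now gives $j_{\alpha+1}$.

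### Saturation

Let $B$, $U$ and $j:\mathcal P(\lambda)\to B$ be the unions of the chains, and put
$$D=j^{-1}(U).$$
This ultrafilter is regular, since it contains the $C_v$.

Let $T$ be low with $<k$-type amalgamation. A 1-type over at most $\lambda$ parameters in $M_T^\lambda/D$ is represented by the problem $(T,A,\Gamma)$ at some active stage $\alpha$. The model $A/U_\alpha$ is the image of $A$ in $M_T^\lambda/D$, so $\Gamma\subseteq q_*$. By (1), $f/D$ realizes the type. This proves the first sentence of Theorem 1(a).

### Two properties of $B$

At an active stage $\alpha$, say that $b\in B_\alpha$ *certifies* $\varphi$ if, for every $G\ni b$, the formula $\varphi$ does not fork over $A_*$ in $A/G$. If $(G,q)\in[\varphi]$, then Lemma 3 gives an element $j\|\psi\|\in G$ that certifies $\varphi$. Therefore
$$[\varphi]=\bigvee\{b\wedge[\varphi]:b\text{ certifies }\varphi\}.\tag{2}$$
Members of the generating field are finite unions of sets $b\wedge[\varphi]$. Hence:

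**(C)** *Every element of $B_{\alpha+1}$ is a join of elements $b\wedge[\varphi]$ in which $b$ certifies $\varphi$.*

**(J)** *Joins computed in any $B_\alpha$ remain joins in $B$.*

For (J), it suffices to show that a set $E$ with join $1$ in $B_\alpha$ has join $1$ in all later algebras. At limits this holds because the union is dense in its completion. At an active stage $\beta$, let $b\in B_\beta$ be nonzero and certify $\varphi$. By induction $b$ meets some $e\in E$. Any $G\ni b\wedge e$ gives a point $(G,q)\in e\wedge b\wedge[\varphi]$. By (C), $E$ has join $1$ in $B_{\beta+1}$.

## 4. Amalgamating generic filters

A *cube* in $\lambda^r$ is a family $v_\eta=(\xi_i^{\eta(i)})_{i<r}$, for $\eta\in2^r$, where $\xi_i^0\ne\xi_i^1$ for each $i$.

**Lemma 6.** *Let $r<\omega$ and $\mu\ge\mathfrak c^{+r}$. Assign to each $v\in\mu^r$ an injective $\omega$-sequence $e_v$ and a colour in $\mathfrak c$. Then there are a monochromatic cube $(v_\eta)$ and sets $u_l\subseteq r$ $(l<\omega)$ such that*
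$$e_{v_\eta}(l)=e_{v_\nu}(l')\iff l=l'\text{ and }\eta\restriction u_l=\nu\restriction u_l.\tag{3}$$

*Proof.* The case $r=0$ is trivial. To pass from $r$ to $r+1$, put $\theta=\mathfrak c^{+r}$, so that $\theta^{\aleph_0}=\theta<\mu$. For large $\chi$, take $K\prec H(\chi)$ of size $\theta$ that contains the assignment, includes $\theta$, and is closed under countable sequences. Fix $\xi\in\mu\setminus K$.

Apply the inductive hypothesis to the sequences $e_{v^\frown\xi}$ for $v\in\theta^r$, refining the colour of $v^\frown\xi$ by the set $\{l:e_{v^\frown\xi}(l)\in K\}$. We obtain a cube $(v_\eta)$, sets $u_l$, and a common value $L$ of this set.

The cube, its colour, the sequence $(u_l)$, and the family of values $e_{v_\eta{}^\frown\xi}(l)$ for $l\in L$ all belong to $K$. By elementarity there is $\xi'\in\mu\cap K$ such that the points $v_\eta{}^\frown\xi'$ have that colour, their sequences satisfy (3), and
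$$e_{v_\eta{}^\frown\xi'}(l)=e_{v_\eta{}^\frown\xi}(l)\qquad(l\in L).$$
All entries of the sequences $e_{v_\eta{}^\frown\xi'}$ lie in $K$. So they differ from every $e_{v_\nu{}^\frown\xi}(l)$ with $l\notin L$. Use $\xi,\xi'$ as the last coordinate, and add $r$ to $u_l$ exactly when $l\notin L$. ∎

**Proposition 7.** *Let $1\le r<k$, and let $b_v\in B$ be nonzero for each $v\in\lambda^r$. There is a cube $(v_\eta)$ such that, for every $\Lambda\subseteq2^r$ with $|\Lambda|<k$,*
$$\bigwedge_{\eta\in\Lambda}b_{v_\eta}\ \wedge\ \bigwedge_{\eta\notin\Lambda}\neg c_{v_\eta}\ \ne\ 0.$$

*Proof.* For each $v$, take a countable $N_v\prec H(\chi)$ containing $v$, $b_v$ and a fixed set coding the construction of §3. By the Rasiowa–Sikorski lemma, choose an ultrafilter $g_v\ni b_v$ on $B\cap N_v$ which is *generic*: if $E\in N_v$ and $\bigvee E\in g_v$, then $g_v$ meets $E$. By (J), this applies to joins computed in any $B_\alpha$.

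Choose a bijection $e_v:\omega\to N_v$ with $e_v(0)=v$. Colour $v$ by the structure on $\omega$ obtained by pulling back $(N_v,\in,g_v)$. There are at most $\mathfrak c$ colours, so Lemma 6 gives a cube. Write $N_\eta,g_\eta,e_\eta$ for the objects at $v_\eta$.

For a partial function $\sigma$ from $r$ to $2$, choose any $\eta\supseteq\sigma$ and put
$$N_\sigma=\{e_\eta(l):u_l\subseteq\operatorname{dom}\sigma\}.$$
By (3) and monochromaticity, this is well defined and we have the following.

* $N_\sigma\cap N_\tau=N_{\sigma\cap\tau}$.
* The maps $\pi_{\eta\nu}=e_\nu e_\eta^{-1}$ are commuting isomorphisms $(N_\eta,\in,g_\eta)\to(N_\nu,\in,g_\nu)$. They fix $N_{\eta\cap\nu}$ pointwise and map $N_{\eta\restriction u}$ onto $N_{\nu\restriction u}$. In particular, $g_\eta$ and $g_\nu$ agree on $N_\eta\cap N_\nu$.
* $v_\eta\notin N_\nu$ for $\eta\ne\nu$.

Call a set *centred* if all its finite meets are nonzero. We prove by induction on $\alpha$ that, for all $\Lambda$ with $|\Lambda|<k$, the set
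$$\Phi_\alpha(\Lambda)=\bigcup_{\eta\in\Lambda}(g_\eta\cap B_\alpha)\ \cup\ \{\neg c_{v_\eta}:\eta\notin\Lambda\}$$
is centred. For large $\alpha$ this gives the proposition.

**The case $\alpha=1$.** By genericity, each member of $g_\eta\cap B_1$ lies above a finite meet of literals $c_w$ or $\neg c_w$ in $g_\eta$, with $w\in N_\eta$. Literals from different $g_\eta$ do not conflict, since these filters agree on overlaps. For $\eta\in\Lambda$ and $\nu\notin\Lambda$, no literal in $g_\eta$ involves $c_{v_\nu}$. As the generators are free, $\Phi_1(\Lambda)$ is centred.

**Limit $\alpha$.** Suppose $d\in g_\eta\cap B_\alpha$ belongs to no earlier algebra. Then $\alpha\in N_\eta$. The element $d$ is a join of elements of earlier algebras, so by genericity it lies above such an element in $g_\eta$. The inductive hypothesis now applies.

**From $\alpha$ to $\alpha+1$.** We may assume that stage $\alpha$ is active, and we use its notation. By induction, fix an ultrafilter $G\supseteq\Phi_\alpha(\Lambda)$ on $B_\alpha$. For $\eta\in\Lambda$, the filters $G$ and $g_\eta$ agree on $B_\alpha\cap N_\eta$. We shall find $q$ such that the point $(G,q)\in Z$ shows that $\Phi_{\alpha+1}(\Lambda)$ is centred.

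Put $\Lambda'=\{\eta\in\Lambda:\alpha\in N_\eta\}$. For $\eta\in\Lambda\setminus\Lambda'$ we have $N_\eta\cap B_{\alpha+1}\subseteq B_\alpha$, because $\alpha$ is definable from the construction and any element of $B_{\alpha+1}\setminus B_\alpha$. So we may assume $\Lambda'\ne\emptyset$. By (3), there is $\sigma_0$ such that $\alpha\in N_\eta$ exactly when $\eta\supseteq\sigma_0$.

Work in $A/G$. For $\sigma_0\subseteq\sigma\subseteq\eta\in\Lambda'$, put
$$S_\sigma=N_\sigma\cap\lambda,\qquad M_\sigma=a_{S_\sigma}\subseteq A/G.$$
Every $N_\nu$ with $\nu\supseteq\sigma_0$ contains the data of stage $\alpha$. As $A_*$ is countable, it follows that its image lies in $M_{\sigma_0}$.

*Step 1: each $S_\sigma$ is closed under least witnesses.* Well-order $\lambda^m$ first by maximum and then lexicographically. Let $\psi(\bar y)$ be a formula in $m$ variables, with parameters indexed in $S_\sigma$, that has a solution in $A/G$. We claim that the least $\bar\xi$ with $A/G\models\psi(a_{\bar\xi})$ lies in $S_\sigma^m$.

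In $B_\alpha$ put
$$w_{\bar\xi}=j\|\psi(a_{\bar\xi})\|\wedge\neg\bigvee_{\bar\zeta<\bar\xi}j\|\psi(a_{\bar\zeta})\|.$$
These elements are pairwise disjoint. Since $A$ has witnesses, their join is $w=j\|\exists\bar y\,\psi\|$, which is in $G$.

Choose $\nu\in2^r$ with $\eta\cap\nu=\sigma$; it need not belong to $\Lambda$. The family $(w_{\bar\xi})$ and its join belong to both $N_\eta$ and $N_\nu$. Thus $w\in g_\eta$, and hence $w\in g_\nu$. Genericity gives $\bar\xi\in N_\eta$ and $\bar\zeta\in N_\nu$ with $w_{\bar\xi}\in g_\eta$ and $w_{\bar\zeta}\in g_\nu$.

Since $k\ge3$, the set $\Phi_\alpha(\{\eta,\nu\})$ is centred. Therefore $\bar\xi=\bar\zeta$, and this tuple lies in $S_\sigma^m$. As $w_{\bar\xi}\in G$, it is the least solution in $A/G$.

*Step 2: the $M_\sigma$ form an array.* By Step 1 and the Tarski–Vaught test, $M_\sigma\prec A/G$. If a formula over $M_\sigma$ has a solution with all indices below $\xi$, its least solution also has all indices below $\xi$. So $\operatorname{tp}(a_{<\xi}/M_\sigma)$ is finitely satisfiable in $a_{S_\sigma\cap\xi}$, and does not fork over that set. By symmetry, $S_\sigma$ is free. Lemma 4 shows that the $M_\sigma$ form an independent system.

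For $\eta,\nu\in\Lambda'$, the map $\pi_{\eta\nu}$ fixes the data of stage $\alpha$. Hence, for every parameter-free formula $\psi$ and every tuple $\bar\xi$ from $S_\eta$,
$$j\|\psi(a_{\bar\xi})\|\in g_\eta\iff j\|\psi(a_{\pi_{\eta\nu}\bar\xi})\|\in g_\nu.$$
Both filters agree with $G$, so $\pi_{\eta\nu}$ induces an isomorphism $M_\eta\to M_\nu$. After deleting the fixed coordinates $\operatorname{dom}\sigma_0$, we have a $\Lambda'$-array with least model $M_{\sigma_0}$.

*Step 3: amalgamating the types.* For $\eta\in\Lambda'$, let
$$p_\eta=\{\varphi(x)\in N_\eta:[\varphi]\in g_\eta\}.$$
This set is closed under conjunction and decides every formula over $M_\eta$. If $\varphi\in p_\eta$, then by (2) and genericity some $b\in g_\eta\cap B_\alpha\subseteq G$ certifies $\varphi$. So, read in $A/G$, the set $p_\eta$ is a complete type over $M_\eta$ that does not fork over $A_*$. Moreover $\pi_{\eta\nu}p_\eta=p_\nu$.

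By $<k$-type amalgamation, some $q\in S_1(A/G)$ contains all the $p_\eta$ and does not fork over $M_{\sigma_0}$. Its restriction to $M_{\sigma_0}$ does not fork over $A_*$. By transitivity, $(G,q)\in Z$.

Finally, let $\eta\in\Lambda'$. By (C) and genericity, every member of $g_\eta\cap B_{\alpha+1}$ lies above some $b\wedge[\varphi]$ with $b\in g_\eta\cap B_\alpha$ and $\varphi\in p_\eta$. This set contains $(G,q)$. All other members of $\Phi_{\alpha+1}(\Lambda)$ belong to $G$, so they too contain $(G,q)$. Thus $\Phi_{\alpha+1}(\Lambda)$ is centred. ∎

## 5. Non-saturation

**Proof of Theorem 1(b).** We use (P) only for $n$-partite hypergraphs. In that form it holds in $T_{n+1,n}$, with the edge relation $R(x,\bar y)$ as $\varphi$ and with $\bar d_u$ listing $u$. Indeed, an $n$-partite hypergraph has no $(n+1)$-clique, and joining a new vertex to the members of $s$ creates one exactly when $[v]^{n-1}\subseteq s$ for some edge $v$.

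Let $M$ be a $\lambda^+$-saturated model of the theory in question. Regard each $v\in\lambda^n$ as an $n$-element subset of $n\times\lambda$. For each $t<\lambda$, choose parameters $\bar d_u(t)$ in $M$ satisfying (P) for the $n$-partite hypergraph
$$S_t=\{v\in\lambda^n:t\notin C_v\}.$$
The formulas $\varphi(\bar x,\bar d_u)$ are finitely satisfiable in $M^\lambda/D$. This is because a finite $s$ includes $[v]^{n-1}$ for only finitely many $v$, and each $C_v$ is in $D$.

Suppose $\bar f/D$ satisfies them all. For $v\in\lambda^n$ put
$$b_v=\bigwedge_{u\in[v]^{n-1}}j\|\varphi(\bar f,\bar d_u)\|\in U.$$
By (P), $b_v\le c_v$. Apply Proposition 7 with $r=n$, and let $\Lambda$ consist of the $n$ unit vectors in $2^n$. Every $(n-1)$-element subset of $v_{\bar0}$ lies in $v_\eta$ for some $\eta\in\Lambda$. Hence
$$\bigwedge_{\eta\in\Lambda}b_{v_\eta}\le b_{v_{\bar0}}\le c_{v_{\bar0}}.$$
Since $|\Lambda|<k$ and $\bar0\notin\Lambda$, this contradicts the proposition. ∎

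For (c) we use a standard obstruction. A regular ultrafilter $D$ on $\lambda$ is *flexible* if the following holds for every $n_*:\lambda\to\omega$ that is unbounded modulo $D$: there are $X_i\in D$, for $i<\lambda$, such that each $t$ belongs to at most $n_*(t)$ of them.

**Fact** (Malliaris [M], Malliaris–Shelah [MS2]; collected in [MS1, §2.3 of the arXiv version])**.** *A regular ultrafilter that saturates a non-simple theory, or a simple theory that is not low, is flexible.*

**Proof of Theorem 1(c).** As in [MS1, MS5], a chain condition rules out flexibility. Proposition 7 with $r=1$ and $|\Lambda|=2$ shows that $B$ has no antichain of size $\lambda$.

Fix distinct $v_0,v_1,\ldots\in\lambda^{<\omega}$, and let $n_*(t)$ be the least $m$ with $t\notin C_{v_m}$. This function is unbounded modulo $D$. The elements
$$d_m=j(\{t:n_*(t)=m\})=\neg c_{v_m}\wedge\bigwedge_{l<m}c_{v_l}$$
have join $1$ in $B_1$, and hence in $B$ by (J).

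Suppose there were sets $X_i$ as in the definition of flexibility. For each $m$, consider the finite $s\subseteq\lambda$ with $d_m\wedge\bigwedge_{i\in s}j(X_i)\ne0$. They have size at most $m$, so each lies in a maximal one. As $m$ varies, the maximal sets cover $\lambda$, because each $j(X_i)$ meets some $d_m$. The corresponding meets are pairwise disjoint. They form an antichain of size $\lambda$, a contradiction. ∎

## 6. Amalgamation of models

It remains to prove the second sentence of Theorem 1(a), and to check the examples.

**Lemma 8.** *Let $3\le k<\aleph_0$. A simple theory with $\mathcal P^-(k)$-amalgamation of models has $<k$-type amalgamation.*

*Proof.* Take a $\Lambda$-array inside a countable model $M$, where $\Lambda\subseteq2^r$ and $|\Lambda|<k$. Take types $p_\nu$ as in the definition. Fix $\eta\in\Lambda$, let $d$ realize $p_\eta$, and put $K_u=M_{\eta\restriction u}$ for $u\subseteq r$.

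*Adding $d$ to one vertex.* List the $K_u$ in order of $|u|$. Continue the list, again in order of $|u|$, with countable models $K_{u\cup\{*\}}$. By extension, choose $K_{u\cup\{*\}}$ to contain
$$\{d\}\cup K_u\cup\bigcup_{w\subsetneq u}K_{w\cup\{*\}}$$
and to be independent over this set from all earlier terms.

Every term $K_s$ is now independent from the earlier terms over $\bigcup_{t\subsetneq s}K_t$. For $s\subseteq r$ this is independence of the array. For $s=\{*\}$ it follows from $d\downarrow_{K_\emptyset}K_r$ and transitivity. For the other $s$ it holds by construction. So each index set $\mathcal P(s)$ is free, and Lemma 4 shows that $(K_s)_{s\subseteq r\cup\{*\}}$ is an independent system.

*Copying to the other vertices.* For $\nu\in\Lambda$, extend $\pi_{\eta\nu}$ to an injection $\rho_\nu$ on $K_{r\cup\{*\}}$ as follows. For $a\notin K_r$, let $u$ be the least set with $a\in K_{u\cup\{*\}}$, and let $\rho_\nu(a)$ be a new element $(a,\nu\restriction u)$ outside $M$. Transport the structure along $\rho_\nu$ to obtain a model $M_\nu^*$.

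Then $M_\nu^*\cap M=M_\nu$. If $u=\operatorname{dom}(\nu\cap\nu')$, then $\rho_\nu$ and $\rho_{\nu'}$ agree on $K_{u\cup\{*\}}$, and its image is exactly $M_\nu^*\cap M_{\nu'}^*$. In particular, $d'=\rho_\nu(d)$ does not depend on $\nu$. It realizes $p_\nu$ in $M_\nu^*$.

*Amalgamating.* List $M$ and the $M_\nu^*$ as $F_0,\dots,F_{k-1}$, with repetitions if necessary. For $s\subsetneq k$ put $P_s=\bigcap_{i\notin s}F_i$. Then $P_s\cap P_t=P_{s\cap t}$.

For each $i$, the models $P_t$ with $i\notin t$ all belong to one independent system in $F_i$. If $F_i=M$, this system is the array together with $M$. Otherwise it is a copy of $(K_s)$. So the hypothesis applies, and there is a model in which all the $P_s$ form an independent system.

In that model $d'$ realizes $\bigcup_\nu p_\nu$. We have $M_\eta^*\downarrow_{M_\eta}M$ and $d'\downarrow_{M_\emptyset}M_\eta$. By transitivity, $d'\downarrow_{M_\emptyset}M$, as required. ∎

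This completes the proof of Theorem 1.

**Proof of Corollary 2.** The first assertion follows from (a) and (b) with $n=k-1$. For the second, put $k=n+1\le m$. We check that $T_{m+1,m}$ satisfies the hypotheses. By Hrushovski [H], for $m\ge3$ this theory is simple, eliminates quantifiers, and has $X\downarrow_C Y$ exactly when $X\cap Y\subseteq C$.

*Lowness.* Suppose $(\bar b_i)$ is indiscernible and $\{\varphi(\bar x,\bar b_i):i<\omega\}$ is inconsistent. Let $C$ be the set of entries that are constant along the sequence. Each $\varphi(\bar x,\bar b_i)$ divides over $C$, so each of its solutions meets $\bar b_i\setminus C$. These sets are pairwise disjoint. Hence any $|\bar x|+1$ of the formulas are inconsistent.

*Amalgamation.* Given $(M_s)_{s\subsetneq k}$, take the union of these hypergraphs, adding no edges. Suppose it contains an $(m+1)$-clique. For each $i<k$, choose a vertex of the clique outside $M_{k\setminus\{i\}}$. Since $k\le m$, the chosen vertices lie in one edge. That edge belongs to no $M_s$, a contradiction. So the union embeds in a model of $T_{m+1,m}$. There the $M_s$ are elementary submodels by quantifier elimination, and they are independent by the description of forking. ∎

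## References

[EK] R. Engelking and M. Karłowicz, Some theorems of set theory and their topological consequences, *Fund. Math.* 57 (1965), 275–285.

[H] E. Hrushovski, Pseudo-finite fields and related structures, *Quaderni di Matematica* 11 (2002), 151–212.

[Ke] H. J. Keisler, Ultraproducts which are not saturated, *J. Symbolic Logic* 32 (1967), 23–46.

[Ki] B. Kim, Forking in simple unstable theories, *J. London Math. Soc.* 57 (1998), 257–267.

[Ko] S. Koppelberg, *Handbook of Boolean Algebras*, vol. 1, North-Holland, 1989.

[Ku] K. Kunen, Ultrafilters and independent sets, *Trans. Amer. Math. Soc.* 172 (1972), 299–306.

[L] C. Lambie-Hanson, Higher-dimensional Delta-systems, arXiv:2006.01086.

[M] M. Malliaris, Hypergraph sequences as a tool for saturation of ultrapowers, *J. Symbolic Logic* 77 (2012), 195–223.

[MS1] M. Malliaris and S. Shelah, A dividing line within simple unstable theories, *Adv. Math.* 249 (2013), 250–288; arXiv:1208.2140.

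[MS2] M. Malliaris and S. Shelah, Cofinality spectrum theorems in model theory, set theory, and general topology, *J. Amer. Math. Soc.* 29 (2016), 237–297.

[MS3] M. Malliaris and S. Shelah, Keisler's order has infinitely many classes, *Israel J. Math.* 224 (2018), 189–230.

[MS4] M. Malliaris and S. Shelah, Keisler's order is not simple (and simple theories may not be either), arXiv:1906.10241.

[MS5] M. Malliaris and S. Shelah, Some simple theories from a Boolean algebra point of view, arXiv:2108.05314.

[S] S. Shelah, *Classification Theory*, North-Holland, 1978.

[SU] S. Shelah and D. Ulrich, $\le_{SP}$ can have infinitely many classes, arXiv:1804.08523.

[U1] D. Ulrich, Low is a dividing line in Keisler's order, arXiv:1704.01537.

[U2] D. Ulrich, Amalgamation and Keisler's order, arXiv:1811.09902.
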